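\documentstyle[prb,aps]{revtex}

\begin{document}

\title{The magnetic exponent of the Gaussian Ising spin glass:\\
A proof of the scaling relation $\delta=1-y$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The ground state magnetization of the $d$-dimensional Ising spin glass with Gaussian couplings is determined rigorously, up to universal factors, by a zero-field quantity: the effective coupling $\tilde J(\ell)$ of a spin to a set of fixed spins of density $\ell^{-d}$. In the field $h=\tilde J(\ell)\ell^{-d/2}$ the magnetization lies between $\ell^{-d/2}/320$ and $3.2\,\ell^{-d/2}$. Hence the magnetic exponent $\delta$ exists if and only if the exponent $y$ of $\tilde J$ exists, and then $\delta=1-2y/d$ and $1\le\delta\le1+2/d$. For $d=2$ we also prove that the usual finite size scaling form of the magnetization forces the defect energy between periodic and doubly anti-periodic boundary conditions to be of order $L^{1-\delta}$.
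\end{abstract}

\section{Introduction}

The low temperature behavior of the two-dimensional Ising spin glass with a continuous bond distribution is believed to be governed by one exponent. In the scaling theory of McMillan, Bray and Moore, and Fisher and Huse \cite{mcmillan,bm,fh} the effective coupling on the length scale $\ell$ varies as $\ell^y$. An argument of Imry--Ma type \cite{imry} then predicts that a weak field $h$ induces a ground state magnetization $m\sim h^{1/\delta}$ with $\delta=1-y$.

This prediction has been tested repeatedly. Early ground state calculations gave $\delta\approx1.5$ \cite{ks,barahona}. Rieger et al.\ \cite{rieger} found $\delta=1.48\pm0.01$ together with $y=-0.281\pm0.002$, and argued that the mismatch is no finite size effect. Fractal droplets with an exponent of their own were proposed as an explanation \cite{kawashima}. Later work pointed instead to large corrections to scaling \cite{carter,hm}. After subtracting a term linear in $h$, Liers and Martin \cite{liers} obtained $1.28\le\delta\le1.32$, compatible with the precise estimate $y=-0.2793(3)$ of Khoshbakht and Weigel \cite{kw}.

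These conclusions rest on fits, and the scaling argument itself assumes compact droplets with a single energy scale. Rigorous results on the ground state, such as those of Chatterjee \cite{chatterjee} on chaos and on the size of critical droplets, concern zero field. We know of no proof of the scaling relation and of no earlier rigorous power law bound on $m(h)$ for $d\ge2$.

In this paper we prove the relation in two forms. The first holds without any hypothesis and in every dimension, with $y$ the exponent of the effective coupling to fixed spins. The second concerns the defect energy in two dimensions, and assumes only the finite size scaling form by which $\delta$ is measured. Both rest on the observation that the probability of a given ground state is a log-concave function of the local fields.

We consider the Hamiltonian
\begin{equation}
H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j-\sum_i b_iS_i\;,\qquad S_i=\pm1,
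\end{equation}
on a periodic hypercubic lattice with $N=L^d$ sites, $L\ge3$. The couplings are independent Gaussians with mean zero and variance one, and $[\dots]_{\rm av}$ is the disorder average. We write $m_i=[S_i]_{\rm av}$ for the ground state magnetizations, ties being broken uniformly at random. For a uniform field $b_i=h>0$ their common value is $m_L(h)$. For a set $\gamma$ of bonds $J(\gamma)$ is the sum of their couplings, and $\partial A$ is the set of bonds leaving a set $A$ of sites. A gauge transformation is the substitution $S_i\to\tau_iS_i$, $J_{ij}\to\tau_i\tau_jJ_{ij}$, $b_i\to\tau_ib_i$ with $\tau_i=\pm1$. It preserves the bond distribution.

The paper is organized as follows. Section \ref{sec2} defines the effective coupling and derives a bound on the response to a field. Section \ref{sec3} relates this coupling to the magnetization. Section \ref{sec4} treats the defect energy, and the last section summarizes the results and what remains open.

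\section{Effective Coupling}
\label{sec2}

\subsection{Scaling Theory}

Bray and Moore \cite{bm} postulate a coupling $\tilde J(\ell)\sim\ell^y$ between the spins that survive a coarse graining to the scale $\ell$. We make this quantity definite by decimation. Fix the spins of a nonempty set $P$ to $+1$ and set $b=0$. For $i\notin P$ let $X_i^P$ be half the difference between the lowest energies with $S_i=-1$ and with $S_i=+1$. This is the coupling of spin $i$ to $P$ after all other spins have been eliminated. It is the kind of energy studied numerically in Refs.\ \cite{kawashima,hm}. Its distribution is symmetric and has no atoms. For $1\le n<N$ we put
\begin{equation}
\tilde J_{L,n}=\max_{1\le|P|\le n}\;\min_{i\notin P}\;[\,|X_i^P|\,]_{\rm av}\;.
\label{defJ}
\end{equation}
In words, $n$ well placed spins hold every other spin with strength $\tilde J_{L,n}$. Note that $P$ does not depend on the couplings. For $\ell>1$ we define
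\begin{equation}
\tilde J(\ell)=\liminf_{L\to\infty}\tilde J_{L,\lfloor N/\ell^d\rfloor}\;,\qquad
y=\lim_{\ell\to\infty}\frac{\ln\tilde J(\ell)}{\ln\ell}\;,
\end{equation}
the latter if the limit exists. The function $\tilde J(\ell)$ is non-increasing.

\subsection{Method and Results}

We use Pr\'ekopa's theorem \cite{prekopa}: a marginal of a log-concave function is log-concave. Thus, if $J$ has a log-concave density, the probability that $(J,b)$ lies in a given convex set is log-concave in $b$. In particular, if $Y$ is a minimum of finitely many nonzero linear forms in $J$, then ${\rm Prob}(Y>t)$ is log-concave in $t$. If in addition $Y$ is positive or symmetric, it follows that
\begin{equation}
{\rm Prob}(|Y|>\lambda t)\le{\rm Prob}(|Y|>t)^\lambda\qquad(t>0,\ \lambda\ge1).
\label{boost}
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it Consider a finite graph with free spins on $V$ and spins fixed to $+1$ on $P$, every site being connected to $P$. Let the couplings be independent, with symmetric log-concave densities. Then there are numbers $0\le u_i\le1/[|X_i^P|]_{\rm av}$ such that for all $b$ and $S$
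\begin{equation}
{\rm Prob}(S\mbox{ is a ground state in the field }b)\le2^{-|V|}\exp\Big(\sum_{i\in V}u_ib_iS_i\Big).
\label{tangent}
\end{equation}
Moreover $\ln\{2\,{\rm Prob}(X_i^P>-t)\}$ is concave in $t$ and at most $u_it$.}

\medskip\noindent{\it Proof.} The configuration $S\equiv1$ is a ground state if and only if
\begin{equation}
J(\partial A)+\sum_{i\in A}b_i\ge0\qquad\mbox{for all }A\subset V.
\label{cone}
\end{equation}
This condition is convex in $(J,b)$. Its probability, which we write as $2^{-|V|}\Phi(b)$, is therefore log-concave in $b$. By a gauge transformation the left hand side of (\ref{tangent}) equals $2^{-|V|}\Phi((b_iS_i)_i)$. The ground state is almost surely unique, so $\Phi(0)=1$. Also $\Phi>0$ near $0$, since (\ref{cone}) holds strictly for nonempty $A$ when $b=0$ and all couplings are positive. Hence $\ln\Phi$ has a supporting plane, $\ln\Phi(b)\le\sum_iu_ib_i$. This is (\ref{tangent}).

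Now apply a field $t$ at site $i$ only, and sum over the configurations with $S_i=1$. This gives $\Phi(b)=2\,{\rm Prob}(X_i^P>-t)$, which proves the last assertion. By symmetry it says that for $t>0$
\begin{equation}
1+{\rm Prob}(|X_i^P|\le t)\le e^{u_it}\;,\qquad{\rm Prob}(|X_i^P|>t)\le e^{-u_it}\;.
\label{tails}
\end{equation}
The first inequality gives $u_i\ge0$, and integrating the second gives the upper bound on $u_i$. \hfill$\Box$

\medskip
The lemma controls the magnetization. Suppose that a distribution $\mu$ of $N$ spins obeys $\mu(S)\le2^{n-N}\exp(\sum_iu_ib_iS_i)$ with $0\le u_i\le u$. Entropy is subadditive, and a spin with mean $m_i$ has entropy at most $\ln2-m_i^2/2$. With the Euclidean norm we get
\[
\frac12\|m\|^2\le N\ln2+\sum_S\mu(S)\ln\mu(S)\le n\ln2+u\,\|b\|\,\|m\|\;,
\]
and therefore
\begin{equation}
\|m\|\le2u\|b\|+1.2\sqrt n\;.
\label{response}
\end{equation}
A ground state of the periodic sample remains a ground state when the spins in $P$ are fixed at their values, and these values can be gauged to $+1$. Taking the optimal $P$ in (\ref{defJ}), we see that {\it the periodic sample obeys (\ref{response}) with $u=1/\tilde J_{L,n}$, for every field $b$}. Fixing a few spins at a small cost in entropy is a familiar device \cite{montanari}; here it cuts off the zero-field susceptibility.

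We also need the a priori bounds
\begin{equation}
\frac1{3d\ell}\le\tilde J(\ell)\le2d\;.
\label{apriori}
\end{equation}
The upper one follows from $|X_i^P|\le\sum_j|J_{ij}|$. For the lower one, gauge the ground state with $P$ fixed to $S\equiv1$. The couplings are then Gaussians conditioned on the cone $K$ given by (\ref{cone}) with $b=0$, and $|X_i^P|=\min_{A\ni i}J(\partial A)$. Let $\pi$ be a path of $r$ bonds from $i$ to $P$. Adding $t$ to every coupling on $\pi$ maps $K$ into the part of $K$ where $|X_i^P|\ge t$. Hence
\[
{\rm Prob}(|X_i^P|\ge t)\ge\big[e^{-tJ(\pi)-rt^2/2}\,\big|\,K\big]_{\rm av}\ge e^{-rt-rt^2/2}\;.
\]
Here we used Jensen's inequality and the fact that $|J_{ij}|$ is gauge invariant with mean below one. Integration over $0<t<1$ gives $[|X_i^P|]_{\rm av}\ge1/(2r)$. A grid $P$ with $\lfloor L/\ell\rfloor$ evenly spread points per direction allows $r\le3d\ell/2$ for all $i$, which proves (\ref{apriori}).

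\section{Ground State Magnetization}
\label{sec3}

\subsection{Scaling Theory}

A block of linear size $\ell$ has a random moment of order $\ell^{d/2}$. It should follow the field once $h\ell^{d/2}$ exceeds $\tilde J(\ell)$. One therefore expects \cite{bm} that $m\sim\ell^{-d/2}$ at the field
\begin{equation}
h_\ell=\tilde J(\ell)\,\ell^{-d/2}\;.
\end{equation}
We now prove this, with constants that depend neither on $d$ nor on $L$.

\subsection{Results}

\noindent{\bf Theorem 1.} {\it For all $d\ge1$, $L\ge3$, $1\le n<N$ and $h>0$,
\begin{equation}
\min\left\{\frac h{320\,\tilde J_{L,n}}\,,\;\frac1{18}\sqrt{\frac nN}\right\}\le m_L(h)\le\frac{2h}{\tilde J_{L,n}}+1.2\sqrt{\frac nN}\;.
\label{main}
\end{equation}}

\noindent{\it Proof.} The upper bound is (\ref{response}) for a uniform field.

For the lower bound, let $G(b)$ be the mean amount by which the field $b$ lowers the ground state energy. It is convex, and by gauge invariance it is even in each $b_i$. So it is non-decreasing in each $|b_i|$. Using the ground state in the field as a trial state at zero field, we get
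\begin{equation}
0\le G(b)\le\sum_ib_im_i\;.
\label{gain}
\end{equation}
We compare the uniform field with independent random fields $g_i$, uniformly distributed on $[-h,h]$. Put $a=[g_iS_i]_{\rm av}$, where $S$ is the ground state in the field $g$. By translation invariance $a$ does not depend on $i$. Using $S$ as a trial state in the fields $0$ and $2g$ gives
\begin{equation}
[G(g)]_{\rm av}\le Na\le[G(2g)]_{\rm av}\le2hN\,m_L(2h)\;.
\label{compare}
\end{equation}

The $g_i$ are log-concave couplings to one extra spin fixed to $+1$, so Lemma 1 applies to the sample in the field $g$. The effective field at site $i$ is $g_i+Y_i$, where $Y_i$ is the effective field with the bond $g_i$ removed. Put $\varphi(t)={\rm Prob}(|Y_i|\le t)$. Since $Y_i$ is symmetric and independent of $g_i$, the sum $g_i+Y_i$ has a continuous density, equal to $\varphi(h)/2h$ at zero. The last assertion of the lemma then forces $u_i=u:=\varphi(h)/h$.

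The lemma also applies with the bond $g_i$ removed, so $\ln(1+\varphi(t))$ is concave for $t\ge0$. Thus $\varphi(t)\ge(t/h)\varphi(h)\ln2$ for $t\le h$, and
\begin{equation}
a=[g_i\,{\rm sign}(g_i+Y_i)]_{\rm av}=\frac1h\int_0^ht\,\varphi(t)\,dt\ge\frac{h^2u}5\;.
\label{au}
\end{equation}

It remains to show that $u$ is large. Write $\tilde J=\tilde J_{L,n}$. In zero field we fix $n$ spins to $+1$, one after the other. The first costs no energy. If a set $P$ has been fixed, fixing $i$ costs $[|X_i^P|]_{\rm av}$ on average, and by (\ref{defJ}) we can choose $i$ so that this is at most $\tilde J$. We arrive at a set $P$ of $n$ sites with total mean cost at most $n\tilde J$.

Let $b$ be equal to $s>0$ on $P$ and zero elsewhere. The zero-field ground state with $P$ fixed is independent of $g$. Using it as a trial state gives the first inequality in
\[
n(s-\tilde J)\le[G(g+b)]_{\rm av}\le[G(g)]_{\rm av}+2us^2n\;.
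\]
For the second, the added field gains at most $\|b\|\,\|m\|$, as in (\ref{gain}). This is at most $2u\|b\|^2$ by (\ref{response}) for the sample in the field $g$, where no lattice spin is fixed and the square root term is absent.

Since $s$ is arbitrary, $u>0$. The choice $s=1/(4u)$, together with (\ref{compare}) and (\ref{au}), yields
\[
nh^2\le40\,a\,(Na+n\tilde J)\;.
\]
Hence $a\ge\min\{h^2/(80\tilde J),\,h\sqrt{n/(80N)}\}$. Inserting this into (\ref{compare}) and replacing $2h$ by $h$ proves (\ref{main}). \hfill$\Box$

\medskip
The maximum in (\ref{defJ}) only serves to make the two bounds match. For any given $P$ with $n$ sites, a regular sublattice for instance, the upper bound holds with $\min_i[|X_i^P|]_{\rm av}$ in place of $\tilde J_{L,n}$. The lower bound holds with the mean energy per spin needed to fix $P$.

For $L\to\infty$ the ground state energy per spin converges to a concave function of $h$. So $m_L(h)$ converges to a monotone function $m(h)$ at all points of continuity. Along a subsequence realizing $\tilde J(\ell)$, (\ref{main}) becomes, for all $h>0$,
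\begin{equation}
\min\left\{\frac h{320\,\tilde J(\ell)}\,,\;\frac{\ell^{-d/2}}{18}\right\}\le m(h)\le\frac{2h}{\tilde J(\ell)}+1.2\,\ell^{-d/2}\;.
\label{inf}
\end{equation}
In particular
\begin{equation}
\ell^{-d/2}/320\le m(h_\ell)\le3.2\,\ell^{-d/2}\qquad\mbox{for all }\ell>1\;.
\end{equation}
Since $h_\ell$ decreases to zero and $m$ is monotone, the limit $1/\delta=\lim_{h\to0}\ln m(h)/\ln h$ exists if and only if $y$ exists, and then
\begin{equation}
\delta=1-\frac{2y}d\;,\qquad\mbox{i.e.}\quad\delta=1-y\quad\mbox{for }d=2\;.
\label{relation}
\end{equation}
No assumption on the shape of the droplets has entered.

Finally we insert (\ref{apriori}) into (\ref{inf}), with $\ell\to1$ on the left and $\ell=h^{-2/(d+2)}$ on the right. Whether or not the exponents exist, we obtain
\begin{equation}
\frac h{640\,d}\le m(h)\le8d\,h^{d/(d+2)}\qquad(0<h<1)\;.
\label{bounds}
\end{equation}
Thus $1\le\delta\le1+2/d$. The upper bound is attained by the chain, where $m\sim h^{1/3}$ \cite{gardner}. Note that always $y\le0$. In dimensions where defect energies grow with $L$, one expects small droplets to keep $\tilde J$ of order one, so that $y=0$ and $\delta=1$.

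\section{Defect Energy}
\label{sec4}

\subsection{Scaling Relations}

From now on $d=2$ and $L$ is even. Numerically the stiffness exponent is obtained from a change of boundary conditions, and $\delta$ from a data collapse of the form $m_L(h)=L^{-1}\overline m(Lh^{1/\delta})$ \cite{rieger}. We read this ansatz as the statement that, for some $\delta>1$ and all $x>0$,
\begin{equation}
L\,m_L\big((x/L)^\delta\big)\to\overline m(x)\quad(L\to\infty)\;,\qquad
\overline m(0+)=\sqrt{2/\pi}\;,
\label{fss}
\end{equation}
with $\overline m(x)/x$ between two positive constants for large $x$. The value $\sqrt{2/\pi}$ is the limit of $Lm_L(0+)$, because the zero-field ground state is a uniformly random configuration.

Let $E_c$, $c\in\{pp,ap,pa,aa\}$, be the zero-field ground state energy with periodic or anti-periodic boundary conditions in the two directions.

\medskip\noindent{\bf Theorem 2.} {\it If the scaling form (\ref{fss}) holds, there is a constant $C$ such that for all large even $L$
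\begin{equation}
C^{-1}L^{1-\delta}\le[\,|E_{aa}-E_{pp}|\,]_{\rm av}\le C\,L^{1-\delta}\;.
\label{defect}
\end{equation}
The lower bound holds also for $E_{ap}-E_{pp}$.}

\medskip
Put $e_L=L^{1-\delta}$, so that $hL=x^\delta e_L$ in (\ref{fss}). We use two consequences of Theorem 1, valid for large $L$.

(i) $\tilde J_{L,1}\le C_1e_L$ for some constant $C_1$. This is the upper bound in (\ref{main}) with $n=1$ and $\overline m(x)>3$.

(ii) For every $R$ there is an $n$, independent of $L$, with $\tilde J_{L,n}\ge Re_L$. This is the lower bound in (\ref{main}), with $x$ and $n$ chosen so that $x^\delta>320R(\overline m(x)+1)$ and $\sqrt n>18(\overline m(x)+1)$.

\subsection{Methodology}

A {\it wall} is a set of bonds that forms an even subgraph of the dual lattice. Its {\it class} is its homology class in ${\bf Z}_2^2$. The walls of class zero are the sets $\partial A$, and the four classes correspond to the four boundary conditions. Gauge the periodic ground state to $S\equiv1$. A state with boundary condition $c$ is then a wall $\gamma$ of class $c$, with energy $E_{pp}+2J(\gamma)$. We call $J(\gamma)$ the weight of $\gamma$.

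In this gauge the couplings are Gaussians conditioned on $J(\partial A)\ge0$ for all $A$. We denote this ensemble by ${\rm Prob}_0$ and $[\dots]_0$. We write ${\rm Prob}_*$ and $[\dots]_*$ if they are conditioned further on $J(\gamma)\ge0$ for all walls. This says that $E_{pp}$ is the lowest of the four energies, so it has probability $1/4$. Both ensembles are log-concave and have the symmetries of the lattice. With independent random signs $\tau_i$,
\begin{equation}
G(b)=\Big[\max_A\Big\{\sum_ib_i\tau_i-2\sum_{i\in A}b_i\tau_i-2J(\partial A)\Big\}\Big]_0\;.
\label{gauged}
\end{equation}

For $c\ne pp$ let $Z_c=(E_c-E_{pp})/2$ be the least weight of a wall of class $c$, and put $w_c=[|Z_c|]_0$. Changing the signs of the couplings along a seam permutes the four energies. So $Z_c$ is symmetric under ${\rm Prob}_0$, and the triangle inequality gives
\begin{equation}
w_{aa}\le2w_{ap}=2w_{pa}\;.
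\label{triangle}
\end{equation}
The last sentence of Theorem 2 thus follows from (\ref{defect}).

We shall have to assemble a wall from droplets, in the spirit of the Russo--Seymour--Welsh arguments of percolation theory. Droplet energies are not additive when the droplets share bonds, so we use the connection with matchings \cite{bieche}. Split each vertex of the dual lattice into two vertices of degree three, joined by an edge of weight zero. Walls correspond one to one to even subgraphs of the resulting honeycomb lattice. The {\it rank} of a graph on the torus is the dimension of the subspace of ${\bf Z}_2^2$ spanned by the classes of its cycles.

\medskip\noindent{\bf Lemma 2.} {\it Let all cycles of the honeycomb lattice have non-negative weight. If the union of the cycles $\gamma_1,\dots,\gamma_q$ contains a connected graph of rank two, then some cycle of nonzero class has weight at most $\sum_jJ(\gamma_j)$.}

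\medskip\noindent{\it Proof.} Take the edges of the union one by one, and lower the weight of each until it lies on a cycle of weight zero. All cycle weights stay non-negative, and zero cycles stay zero. The total decrease on $\gamma_j$ is at most $J(\gamma_j)$. It thus suffices to find a zero cycle of nonzero class for the new weights.

Following Fisher \cite{fisher}, replace each vertex by a triangle with edges of weight zero, and reverse the signs of the other weights. An even subgraph $\gamma$ corresponds to a perfect matching: take the original edges outside $\gamma$ and, at each vertex of $\gamma$, the triangle edge joining its two edges. This is a bijection, and it preserves the weight up to a constant. Call the perfect matchings of least weight {\it optimal}. They correspond to the even subgraphs of weight zero. Their union contains all original edges, and at each triangle it connects those that lie on zero cycles. So it has a component of rank two, and the lemma follows from this claim:

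{\it Let $\Gamma$ be a connected weighted graph on the torus in which every edge lies in an optimal matching. If the symmetric difference of any two optimal matchings has class zero, then $\Gamma$ has rank at most one.}

Take a counterexample with the fewest vertices. Label the edges by $\xi\in{\bf Z}_2^2$ so that the sum along a cycle is its class. The sum $\xi(M)$ is the same for all optimal matchings $M$. Both properties survive if we add a constant to all labels at a vertex.

Suppose first that there is an odd set $U$ of vertices, with $U$ and $U^c$ of size at least three, that is left by exactly one edge of every optimal matching. Then $U$ induces a connected graph. Indeed, it has only one odd component, and no optimal matching could leave an even component. The same holds for $U^c$. There are two cases.

If one side, say $U$, has rank zero, we arrange that $\xi=0$ inside it and contract it to a vertex, deleting loops. To each edge leaving $U$ we add the least weight of a perfect matching of $U$ without the end of that edge. The optimal matchings of the new graph are the images of the old ones, so it is a smaller counterexample.

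Otherwise both sides contain cycles of nonzero class. Disjoint cycles have intersection number zero, so all these classes are equal to one class $c$. We arrange that $\xi=0$ modulo $c$ inside both sides. Then $\xi(M)$ is, modulo $c$, the label of the one edge of $M$ that leaves $U$. So all these edges have the same label modulo $c$. Every cycle uses an even number of them, so the rank is one, a contradiction.

Hence no such $U$ exists. By Edmonds' theorem \cite{edmonds}, the convex hull of the perfect matchings is described by $x\ge0$, the degree equations, and $x(\partial U)\ge1$ for odd sets $U$ with $|U|,|U^c|\ge3$. The optimal matchings span a face on which none of these inequalities is identically tight. So all perfect matchings are optimal. Parallel edges then carry equal labels, and we may assume that $\Gamma$ is simple.

A connected graph in which every edge lies in a perfect matching, and in which no such $U$ is left exactly once by all perfect matchings, is called a brick or a brace. Lov\'asz's theorem \cite{lovasz} states that in a simple brick or brace other than the Petersen graph, every integer vector on the edges with equal sums at all vertices is an integer combination of perfect matchings. Apply this to the vector obtained by adding $+1$ and $-1$ alternately along a closed walk of even length. Its vertex sums vanish, so the coefficients add up to zero, and the walk has class zero. Two odd cycles, joined by a path traversed twice, form such a walk. So all odd cycles have the same class, and the rank is at most one.

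There remains the Petersen graph. It has six perfect matchings, any two sharing one edge, and each edge lies in two of them. Their symmetric differences form a four-dimensional space whose nonzero elements all have eight edges. The cycle space has dimension six, so for rank two this space is the whole kernel of $\xi$. But on the torus the graph has five faces of total length $30$. One of them is bounded by a cycle of length five or six, which lies in the kernel. This contradiction proves the claim. \hfill$\Box$

\subsection{Results}

{\it Proof of the upper bound in (\ref{defect}).} Suppose that $w_{aa}/e_L\to\infty$ along a subsequence. By (\ref{triangle}) the same holds for all three classes. By (\ref{boost}), ${\rm Prob}_0(|Z_c|\le t)\ge\eta$ implies $w_c\le t(1+1/\eta)$. Hence, for every fixed $R$,
\begin{equation}
{\rm Prob}_*(\mbox{some wall of nonzero class has weight}\le Re_L)\to0\;.
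\label{nowall}
\end{equation}
We contradict this in three steps. A {\it disc} is the set of sites enclosed by a contractible simple cycle of the dual square lattice, and its weight is that of the cycle. Let $D_i$ be the lightest disc containing the site $i$.

{\it 1. Light discs are frequent.} By (i) there is a site $i$ such that the least weight of a set $\partial A$ separating $0$ from $i$ has mean at most $C_1e_L$ under ${\rm Prob}_0$. With ${\rm Prob}_*\ge1/2$ this weight is at most $8C_1e_L$. Split $\partial A$ into edge-disjoint simple cycles, all of non-negative weight. By (\ref{nowall}) they are contractible with probability tending to one, and then one of them encloses $0$ or $i$. So ${\rm Prob}_*(J(\partial D_0)\le8C_1e_L)\ge1/5$ for large $L$. With $s=56C_1e_L$, (\ref{boost}) gives
\begin{equation}
{\rm Prob}_*(J(\partial D_0)\le s)\ge3/4\;.
\label{light}
\end{equation}

{\it 2. Light discs touch.} Two discs {\it touch} if they share a site or a boundary bond. Call two sites $i\ne j$ {\it linked} if $D_i$ and $D_j$ touch and both have weight at most $s$. By (ii) choose $n$ with $\tilde J_{L,n}\ge320s$, and put $k=2500n$. Let $I$ be a uniformly random set of $k$ sites, and let $b=4s$ on $I$ and $b=0$ elsewhere. By (\ref{response}) and (\ref{gain}), $G(b)<sk/5$ for every $I$.

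If no two sites of $I$ are linked, the discs $D_i$, $i\in I$, of weight at most $s$ can be flipped independently. Each contains exactly one site of $I$, and gains at least $6s$ in (\ref{gauged}) when $\tau_i=-1$. If $I$ contained a linked pair with ${\rm Prob}_*\le1/4$, then (\ref{light}) would give $G(b)\ge\frac14\cdot3s\cdot\frac k2>sk/5$ on average over $I$. So this probability exceeds $1/4$, and a random pair of distinct sites is linked with ${\rm Prob}_*\ge1/(2k^2)$.

{\it 3. Touching discs wrap around the torus.} Lift the discs to the plane, and let $Q=\{v:v_1>0,\,v_2\ge0\}$. For a site $v\ne0$ of the torus, let $Y(v)$ be the least total weight of two discs with touching lifts, the first containing $0$ and the second a lift of $v$ that lies in $Q$. The four rotations of $Q$ cover all nonzero vectors. By step 2 the average over $v$ of ${\rm Prob}_*(Y(v)\le2s)$ is therefore at least $2\eta$, where $\eta=1/(16k^2)$. So this probability is at least $\eta$ on a set ${\cal V}$ of at least $\eta(N-1)$ sites.

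By a theorem of Shepherdson \cite{shepherdson}, a nonempty subset ${\cal V}$ of an abelian group of order $N$ contains $q$ elements with sum zero, repetitions allowed, for some $1\le q\le\lceil N/|{\cal V}|\rceil$. These elements are the steps of a closed chain on the torus, with $q\le2/\eta+1$. We take this chain, started at $0$, and its rotation by $90^\circ$. Choose $\lambda\ge1$, independent of $L$, with $(1-\eta)^\lambda\le1/(4q)$. By (\ref{boost}), with ${\rm Prob}_*\ge1/2$ each of the $2q$ steps is realized by a pair of touching discs of total weight at most $2\lambda s$.

In the plane the two chains lead from $0$ to points $Lz$ and $Lz'$, with $z$ in $Q$ and $z'$ in the rotated quadrant. So $z$ and $z'$ are linearly independent. Regard the discs as closed regions of the honeycomb lattice; consecutive ones intersect. Among all lifts of the chosen discs, replace each by a maximal one containing it, in an $L$-periodic way. Two maximal discs that intersect have intersecting boundaries. Hence the boundaries contain a connected graph on the torus with closed walks of winding $z$ and $z'$. Such a graph meets every non-contractible closed curve. Its faces are thus simply connected, and it has rank two.

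Lemma 2 now gives a wall of nonzero class and weight at most $4q\lambda s$, with ${\rm Prob}_*\ge1/2$. This weight is bounded by a fixed multiple of $e_L$, which contradicts (\ref{nowall}). \hfill$\Box$

\medskip
{\it Proof of the lower bound in (\ref{defect}).} Suppose that $w_{aa}/e_L\to0$ along a subsequence, and put $t=40w_{aa}$. The sites $0$ and $0'=(L/2,0)$ divide their row into two arcs, which are exchanged by a translation. A wall of class $aa$ crosses exactly one of the arcs an odd number of times. Let $Y_1$ and $Y_2$ be the least weights in the two cases, so that $Z_{aa}=\min(Y_1,Y_2)$.

By Markov's inequality ${\rm Prob}_*(Z_{aa}\le t/5)\ge1/2$. By symmetry ${\rm Prob}_*(Y_j\le t/5)\ge1/4$, and (\ref{boost}) gives ${\rm Prob}_*(Y_j>t)<1/4$. So $|Y_1-Y_2|\le t$ with ${\rm Prob}_0\ge1/8$. But $|Y_1-Y_2|$ is the modulus of the effective coupling between $0$ and $0'$ in the $aa$ sample, which has the same distribution as the periodic one. Hence, with ${\rm Prob}_0\ge1/8$, there is a set $A$ separating $0$ from $0'$ with $J(\partial A)\le t$.

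We show that $A$ is macroscopic. Take $n$ from (ii) with $R=1$, and let $P$ be any translate of the optimal set in (\ref{defJ}). If $A$ or $A^c$ avoids $P$, then some set $B$ avoiding $P$ contains a site $j\in\{0,0'\}$ and has $J(\partial B)\le t$. The cone defining ${\rm Prob}_0$ has Gaussian measure $2^{1-N}$. It lies in the cone $K$ of the sample with $P$ fixed, which has measure $2^{|P|-N}$. By (\ref{tails}), such a $B$ therefore exists with
\[
{\rm Prob}_0\le2^n\big(e^{t/e_L}-1\big)\to0\;.
\]
We average over the $N$ translates. For large $L$, with ${\rm Prob}_0\ge1/9$, the set $A$ exists and both $A$ and $A^c$ meet at least half of the translates. Then each of them has at least $N/2n$ sites.

On this event the maximum in (\ref{gauged}) for a uniform field is at least
\[
h\Big|\sum_{i\in A}\tau_i\Big|+h\Big|\sum_{i\notin A}\tau_i\Big|-2t\;,
\]
as one sees by flipping nothing, everything, $A$ or $A^c$. In any case it is at least $h|\sum_i\tau_i|$. The signs are independent of $A$, and $\sqrt\alpha+\sqrt{1-\alpha}>1$ for $0<\alpha<1$. The central limit theorem thus gives a constant $\kappa>0$, depending only on $n$, such that
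\[
hN\,m_L(h)\ge G\ge hL\big(\sqrt{2/\pi}+\kappa-o(1)\big)-2t\;.
\]
At $h=(x/L)^\delta$ we have $t/(hL)\to0$. So $\overline m(x)\ge\sqrt{2/\pi}+\kappa$ for every $x>0$, which contradicts (\ref{fss}). \hfill$\Box$

\section{Summary}

Using the log-concavity of ground state probabilities, we have bounded the magnetization of the Gaussian Ising spin glass from both sides in terms of the zero-field coupling $\tilde J(\ell)$. This proves the scaling relation $\delta=1-2y/d$ for the exponent of that coupling. It also gives the unconditional bounds (\ref{bounds}); on the square lattice $m(h)\le16\sqrt h$.

In two dimensions we have shown further that a data collapse of the magnetization with exponent $\delta$ implies a doubly anti-periodic defect energy of order $L^{1-\delta}$. If the value $\delta=1.48$ of Ref.\ \cite{rieger} were asymptotic, both this defect energy and $\tilde J$ would decay with the exponent $-0.48$. There is thus no room for an independent magnetic exponent. If the estimate $y=-0.2793(3)$ of Ref.\ \cite{kw} applies to these boundary conditions as well, as is generally assumed, then $\delta=1.2793(3)$. This supports the analysis of Liers and Martin \cite{liers}.

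Some questions remain. We have not proved that the exponents exist, nor determined their values, and Theorem 2 assumes the scaling form (\ref{fss}). For a defect in one direction only, which is the quantity computed in Ref.\ \cite{rieger}, we obtain just the lower bound in (\ref{defect}). The reason is that Lemma 2 does not specify the class of the wall it produces. Finally, it would be interesting to treat the thermal relation $\nu=-1/y$ for the infinite system by the same method.

\begin{references}

\bibitem{mcmillan} W. L. McMillan, J. Phys. C {\bf 17}, 3179 (1984).

\bibitem{bm} A. J. Bray and M. A. Moore, in {\it Heidelberg Colloquium on Glassy Dynamics}, Lecture Notes in Physics Vol.\ 275 (Springer, Berlin, 1987), p.\ 121.

\bibitem{fh} D. S. Fisher and D. A. Huse, Phys. Rev. Lett. {\bf 56}, 1601 (1986).

\bibitem{imry} Y. Imry and S.-k. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).

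\bibitem{ks} N. Kawashima and M. Suzuki, J. Phys. A {\bf 25}, 1055 (1992).

\bibitem{barahona} F. Barahona, Phys. Rev. B {\bf 49}, 12864 (1994).

\bibitem{rieger} H. Rieger, L. Santen, U. Blasum, M. Diehl and M. J\"unger, cond-mat/9604050; published with G. Rinaldi in J. Phys. A {\bf 29}, 3939 (1996).

\bibitem{kawashima} N. Kawashima, cond-mat/9910366.

\bibitem{carter} A. C. Carter, A. J. Bray and M. A. Moore, J. Phys. A {\bf 36}, 5699 (2003).

\bibitem{hm} A. K. Hartmann and M. A. Moore, Phys. Rev. Lett. {\bf 90}, 127201 (2003).

\bibitem{liers} F. Liers and O. C. Martin, Phys. Rev. B {\bf 76}, 060405 (2007); arXiv:0704.1626.

\bibitem{kw} H. Khoshbakht and M. Weigel, Phys. Rev. B {\bf 97}, 064410 (2018).

\bibitem{chatterjee} S. Chatterjee, arXiv:2301.04112.

\bibitem{prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).

\bibitem{montanari} A. Montanari, Eur. Trans. Telecommun. {\bf 19}, 385 (2008).

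\bibitem{gardner} E. Gardner and B. Derrida, J. Stat. Phys. {\bf 39}, 367 (1985).

\bibitem{bieche} I. Bieche, R. Maynard, R. Rammal and J. P. Uhry, J. Phys. A {\bf 13}, 2553 (1980).

\bibitem{fisher} M. E. Fisher, J. Math. Phys. {\bf 7}, 1776 (1966).

\bibitem{edmonds} J. Edmonds, J. Res. Nat. Bur. Standards {\bf 69B}, 125 (1965).

\bibitem{lovasz} L. Lov\'asz, J. Combin. Theory B {\bf 43}, 187 (1987); for a short proof see A. Abdi and O. Silina, arXiv:2508.15602.

\bibitem{shepherdson} J. C. Shepherdson, J. London Math. Soc. {\bf 22}, 85 (1947); see also Y. O. Hamidoune, arXiv:0704.0459.

\end{references}

\end{document}
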